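\documentclass[journal, final, twoside]{IEEEtran}
\usepackage{amsthm, amsmath, amssymb, bm, cite}

\newcommand{\ee}{{\rm e}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\ma}[1]{\mathsf{#1}}
\newcommand{\CCal}{\mathcal{C}}
\newcommand{\HCal}{\mathcal{H}}
\newcommand{\SCal}{\mathcal{S}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}

\title{A short proof of the restricted isometry property for low-dimensional subsets of Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Puy, Davies and Gribonval proved that a random linear map from a Hilbert space to $\Rbb^m$ with concentrated increments has a restricted isometry property (RIP) on any subset of the unit sphere of finite upper box-counting dimension, once $m$ is essentially proportional to that dimension. We give a half-page proof of their theorem that uses no outside result. A minimal counterexample shows that any failure of the RIP is witnessed by one steep increment, and the union bound over the possible witnesses is a geometric series. No entropy sum or integral has to be estimated. The constant in the theorem drops from $3200$ to $12$, and the bound on the failure probability is $3/2$ times the one that the classical $\epsilon$-net argument gives for a subspace.
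\end{abstract}

\section{Introduction}

\IEEEPARstart{M}{any} recovery guarantees in compressive sensing rest on the restricted isometry property (RIP) \cite{foucart13}. For a matrix $\ma{A} \in \Rbb^{m \times n}$, a set $\SCal$ of unit vectors and a tolerance $\delta \in (0,1)$, this property reads
\begin{align}
\label{eq:RIP}
\sup_{x \in \SCal} \abs{\norm{\ma{A} x}_2^2 - 1} \leq \delta.
\end{align}
For sparse vectors and a subgaussian matrix, one proves \eqref{eq:RIP} in a few lines: take a union bound over an $\epsilon$-net, and pass from the net to $\SCal$ by linearity \cite{baraniuk08, vershynin12}. The second step needs the difference between a vector and its approximation to be again a sparse vector. Sets with no such structure, for instance those arising from manifolds, are usually treated by much longer chaining computations \cite{clarkson08, eftekhari15}.

Puy, Davies and Gribonval \cite{puy17} used such a computation to prove a general theorem, which covers infinite-dimensional ambient spaces, structured measurements, and every $\ell_p$-norm on $\Rbb^m$. In this paper, we prove their theorem with about as much work as the $\epsilon$-net argument takes.

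\subsection{The set $\SCal$ and its dimension}

Throughout, $\HCal$ is a real Hilbert space of any dimension, with norm $\norm{\cdot}$, and $\SCal$ is a non-empty subset of its unit sphere. To embed a signal model $\Sigma \subset \HCal$ stably, one takes for $\SCal$ the normalised secant set of $\Sigma$, which consists of the vectors $(\vec{x}_1 - \vec{x}_2)/\norm{\vec{x}_1 - \vec{x}_2}$ with $\vec{x}_1 \neq \vec{x}_2$ in $\Sigma$.

An \emph{$\epsilon$-net} is a subset of $\SCal$ that has a point at distance at most $\epsilon$ from each point of $\SCal$. We write $N_{\SCal}(\epsilon)$ for the smallest size of an $\epsilon$-net. The first hypothesis of \cite{puy17} is the following.

\begin{assumption}
\label{as:dimension}
For some $s \geq 1$ and $\epsilon_{\SCal} \in (0, 1/2)$, we have $N_{\SCal}(\epsilon) \leq \epsilon^{-s}$ whenever $0 < \epsilon \leq \epsilon_{\SCal}$.
\end{assumption}

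A suitable $\epsilon_{\SCal}$ exists as soon as $s$ exceeds the upper box-counting dimension of $\SCal$, that is, $\limsup_{\epsilon \to 0} \log N_{\SCal}(\epsilon) / \log(1/\epsilon)$. All logarithms are natural.

\subsection{Contributions and organisation}

The paper makes two contributions.

\begin{itemize}
\item First, we give a short proof of the main theorem of \cite{puy17}, under the same hypotheses. The theorem is stated in Section~\ref{sec:main}.
\item Second, the same proof shows that the tail bound of the $\epsilon$-net argument, which is derived for quadratic forms on a subspace, holds up to a factor $3/2$ in the whole generality of \cite{puy17}. This is inequality \eqref{eq:tail} below.
\end{itemize}

Section~\ref{sec:examples} contains two examples, Section~\ref{sec:related} compares the proof with earlier ones, and Section~\ref{sec:conclusion} concludes. The complete proof is Appendix~\ref{app:proof}, which can be read directly after the theorem.

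\section{From concentration to the RIP}
\label{sec:main}

\subsection{The generalised RIP}

We keep the setting of \cite{puy17}. Let $(\vec{l}_1, \ldots, \vec{l}_m)$ be drawn from an arbitrary probability distribution on $\HCal^m$, and let
\begin{align*}
L(\vec{x}) := \left(\langle \vec{l}_i, \vec{x} \rangle\right)_{1 \leq i \leq m}.
\end{align*}
Fix $p \geq 1$. For $\vec{x} \in \SCal \cup \{\vec{0}\}$, put
\begin{align*}
h(\vec{x}) := \norm{L(\vec{x})}_p^p - \Ebb \norm{L(\vec{x})}_p^p,
\end{align*}
the expectation being finite. The quantity to control is
\begin{align*}
\delta_p := \sup_{\vec{x} \in \SCal} \abs{h(\vec{x})}.
\end{align*}
In the terminology of \cite{puy17}, $L$ has the RIP on $\SCal$ with constant $\delta$ when $\delta_p \leq \delta < \inf_{\vec{x} \in \SCal} \Ebb \norm{L(\vec{x})}_p^p$. This reduces to \eqref{eq:RIP} if $p = 2$ and $\Ebb \norm{L(\vec{x})}_2^2 = 1$ on $\SCal$.

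\subsection{Concentration assumption and main result}

\begin{assumption}
\label{as:concentration}
There are $c_1, c_2 \in (0, \infty]$ such that, with
\begin{align*}
\psi(\lambda) := \min(c_1 \lambda^2, \, c_2 \lambda),
\end{align*}
all $\vec{y}, \vec{z} \in \SCal \cup \{\vec{0}\}$ and all $\lambda > 0$ satisfy
\begin{align*}
\Prob \left\{ \abs{h(\vec{y}) - h(\vec{z})} > \lambda \norm{\vec{y} - \vec{z}} \right\} \leq 2 \ee^{-m \psi(\lambda)}.
\end{align*}
\end{assumption}

Here $\ee^{-\infty} = 0$. In \cite{puy17}, this hypothesis is written as two inequalities, with exponent $c_1 m \lambda^2$ for $\lambda \leq c_2/c_1$ and $c_2 m \lambda$ for $\lambda \geq c_2/c_1$. In both ranges the exponent equals $m\psi(\lambda)$.

\begin{theorem}
\label{th:main}
Suppose that Assumptions~\ref{as:dimension} and~\ref{as:concentration} are satisfied. Then, for all $\delta > 0$ and $\epsilon \in (0, \epsilon_{\SCal}]$,
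\begin{align}
\label{eq:tail}
\Prob\{\delta_p > \delta\} \leq 3 \, \epsilon^{-s} \, \ee^{-m \psi((1 - 2\epsilon)\delta)}.
\end{align}
In particular, if $\xi, \delta \in (0, 1)$ and
\begin{align}
\label{eq:cond_m}
m \geq \frac{12}{\min(c_1, c_2) \, \delta^2} \max\left\{ s \log\left(\frac{1}{\epsilon_{\SCal}}\right), \ \log\left(\frac{6}{\xi}\right) \right\},
\end{align}
then $\Prob\{\delta_p \leq \delta\} \geq 1 - \xi$.
\end{theorem}

The proof is in Appendix~\ref{app:proof}. We make three comments.

\begin{itemize}
\item The second assertion is Theorem~II.2 of \cite{puy17}. The proof given there yields the constant $3200$ in place of $12$.
\item If $p = 2$ and $\SCal$ is the unit sphere of a subspace, then $h$ is a quadratic form. In this case $\delta_2$ is at most $(1 - 2\epsilon)^{-1}$ times the maximum of $\abs{h}$ on an $\epsilon$-net (Lemma~5.4, \cite{vershynin12}), and a union bound gives \eqref{eq:tail} with $2$ in place of $3$. Thus the extension to all sets and all $p$ costs a factor $3/2$.
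\item The proof uses nets of radii $\epsilon, \epsilon^2, \epsilon^3, \ldots$, and looks at the first index $j$ for which $\abs{h}$ exceeds $(1 - (2\epsilon)^j)\delta$ on the $j$-th net. There, $h$ must have an increment with slope above $j\lambda$, where $\lambda = (1 - 2\epsilon)\delta$. The size of this net is at most $(\epsilon^{-s})^j$, and such a slope has probability at most $2(\ee^{-m\psi(\lambda)})^j$. The union bound is therefore a geometric series, whose first term is the classical $\epsilon$-net bound.
\end{itemize}

\section{Examples}
\label{sec:examples}

Neither example is used in the proof. In both, $\HCal = \Rbb^n$, $p = 2$, and $L = \ma{A}/\sqrt{m}$, where $\ma{A} \in \Rbb^{m \times n}$ has independent standard normal entries.

\subsection{Explicit constants for Gaussian matrices}
\label{sec:gaussian}

Let $g, g'$ be independent standard normal variables, and let $y, z$ be unit vectors at angle $\theta$. The matrix $y y^\intercal - z z^\intercal$ has rank at most two, trace zero and squared Frobenius norm $2\sin^2\theta$. Its non-zero eigenvalues, if any, are thus $\pm\sin\theta$, and $\sin\theta \leq \norm{y - z}$. Hence $h(y) - h(z)$ is distributed as $\sin\theta$ times the mean of $m$ independent copies of $X = g^2 - g'^2$. Similarly, $h(y) - h(0)$ is the mean of $m$ independent copies of $X = g^2 - 1$. In both cases,
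\begin{align*}
\Ebb \, \ee^{tX} \leq (1 - 4t^2)^{-1/2} \leq \ee^{3t^2} \quad \text{for } \abs{t} \leq 1/4,
\end{align*}
the second case following from the first by Jensen's inequality. Chernoff's bound with $\abs{t} = \min(\lambda/6, 1/4)$ gives Assumption~\ref{as:concentration} with $c_1 = 1/12$ and $c_2 = 1/8$. Under Assumption~\ref{as:dimension}, the matrix $\ma{A}/\sqrt{m}$ therefore satisfies \eqref{eq:RIP} with probability at least $1 - \xi$ once
\begin{align*}
m \geq 144 \, \delta^{-2} \max\left\{ s \log(1/\epsilon_{\SCal}), \ \log(6/\xi) \right\}.
\end{align*}

\subsection{The fine scales cannot be dropped}
\label{sec:cap}

One might hope to simplify the proof further by using a single net, with a radius $r \in (0,1)$ chosen in terms of the parameters of the theorem. This is not possible. Fix $m$, $r$ and a unit vector $u$, and let $\SCal$ be the cap of unit vectors within distance $r$ of $u$. Then $N_{\SCal}(\epsilon) = 1$ for all $\epsilon \geq r$, and Assumption~\ref{as:concentration} holds with the constants of Section~\ref{sec:gaussian}.

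Let $n > m$, and let $\ma{P}$ be the orthogonal projection onto the row space of $\ma{A}$. Rotation invariance gives $\Ebb \norm{\ma{P} u}^2 = m/n$, so $\norm{\ma{P} u} \leq r/2$ with probability at least $1 - 4m/(n r^2)$. On this event, the vector $x = (u - \ma{P} u)/\norm{u - \ma{P} u}$ satisfies $\ma{A} x = 0$ and $\norm{x - u} \leq 2\norm{\ma{P} u} \leq r$. Hence $\delta_2 \geq 1$ with probability tending to one as $n \to \infty$. The theorem thus becomes false if Assumption~\ref{as:dimension} is imposed only at radii $\epsilon \geq r$.

\section{Related works}
\label{sec:related}

\subsection{The original proof}

The proof in \cite{puy17}, to which the later survey \cite{traonmilin17} also refers, expands $h$ in a telescoping series along nets of radii $2^{-j}\epsilon_{\SCal}$. It assigns a failure probability to each scale and solves for the corresponding threshold. The first net is treated on its own, and the other scales are split into a subgaussian and a subexponential family. This produces two infinite entropy sums, which are evaluated in a second appendix, and then a bound with ten terms, each of which is compared with $\delta$.

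These steps all disappear in Appendix~\ref{app:proof}. The thresholds are fixed beforehand, so $\psi$ is never inverted, and the inequality $\psi(j\lambda) \geq j\psi(\lambda)$ covers both tail regimes at once. The ratio between successive radii equals the first radius, so the first net plays no special role and the bounds on the sizes of the nets are powers of one number.

\subsection{General bounds for suprema}

As noted in \cite{puy17}, the theorem can also be obtained from the generic chaining bounds of Dirksen \cite{dirksen15}. The relevant result is Theorem~3.5 there, whose proof merges two admissible sequences of partitions and converts between tails and moments. One must then bound the functionals $\gamma_1$ and $\gamma_2$ by entropy integrals and estimate these integrals.

More elementary bounds for mixed tails are due to Baraud \cite{baraud10} and to van de Geer and Lederer \cite{vandegeer13}. To use them, one first turns Assumption~\ref{as:concentration} into a bound on a Laplace transform or an Orlicz norm. Their chaining arguments again lead to sums of $\sqrt{\log N_{\SCal}}$ and $\log N_{\SCal}$ over the scales, which remain to be estimated. Chaining with a single moment, in the manner of Kolmogorov and Pisier (see Chapter~11 of \cite{ledoux91}), does lead to a geometric series when the covering numbers are polynomial. However, one has to derive moment bounds from the mixed tail, tune the order of the moment, and return to tails.

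\subsection{Origin of the ingredients}

Lemma~\ref{lemma:witness} is still a multiscale argument, as Section~\ref{sec:cap} requires. It is Kolmogorov's chaining in contrapositive form, and thresholds that decay geometrically already appear in the proof of his continuity criterion. Linking each net point to a single parent, with failure probabilities that decay geometrically in the level, is part of the chaining along a tree of \cite{vandegeer13}. The closest argument that we know in dimension reduction is due to Indyk and Naor \cite{indyk07}. They bound the norm of a Gaussian projection on a doubling set using dyadic nets rooted at the origin and geometric thresholds. What is added here is the pairing of the radii $\epsilon^j$ with the levels $(1 - (2\epsilon)^j)\delta$. It makes the cost of each scale a power of the cost of the first, which removes the computations and gives \eqref{eq:tail}.

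\section{Conclusion}
\label{sec:conclusion}

The embedding theorem of \cite{puy17} follows from one subtraction and one geometric series, with nearly the same tail bound as for a subspace. The shortcut depends on the polynomial growth of the covering numbers. For sets of infinite box-counting dimension, general bounds such as those of \cite{dirksen15} remain the appropriate tool.

\appendices

\section{Proof of Theorem~\ref{th:main}}
\label{app:proof}

Fix $\delta > 0$ and $\epsilon \in (0, \epsilon_{\SCal}]$, and set $\lambda := (1 - 2\epsilon)\delta > 0$. We begin with two preliminaries.

First, let $\CCal_0 := \{\vec{0}\}$. For $j \geq 1$, Assumption~\ref{as:dimension} provides an $\epsilon^j$-net $\CCal_j \subset \SCal$ with at most $\epsilon^{-js}$ points. For $\vec{x} \in \SCal$, let $\pi_j(\vec{x})$ be a point of $\CCal_j$ nearest to $\vec{x}$. Then $\norm{\vec{x} - \pi_j(\vec{x})} \leq \epsilon^j$ for all $j \geq 0$, the case $j = 0$ being $\norm{\vec{x}} = 1$. These choices do not depend on $L$.

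Second, $h$ is continuous on $\SCal$. Indeed, let $\vec{x}_n \to \vec{x}$ in $\SCal$. Then $\norm{L(\vec{x}_n)}_p^p \to \norm{L(\vec{x})}_p^p$ for every draw of $L$, and $h(\vec{x}_n) \to h(\vec{x})$ in probability by Assumption~\ref{as:concentration}. Taking the difference shows that the non-random numbers $\Ebb\norm{L(\vec{x}_n)}_p^p$ tend to $\Ebb\norm{L(\vec{x})}_p^p$, so both terms of $h$ are continuous. Hence $\delta_p$ is the supremum of $\abs{h}$ on the countable dense subset $\bigcup_{j \geq 1} \CCal_j$ of $\SCal$.

\begin{lemma}
\label{lemma:witness}
If $\delta_p > \delta$, then there are $j \geq 1$ and $\vec{x} \in \CCal_j$ such that
\begin{align}
\label{eq:witness}
\abs{h(\vec{x}) - h(\pi_{j-1}(\vec{x}))} > j \lambda \norm{\vec{x} - \pi_{j-1}(\vec{x})}.
\end{align}
\end{lemma}

\begin{IEEEproof}
As $\abs{h}$ exceeds $\delta$ at a point of some net, there is a smallest $j \geq 0$ for which some $\vec{x} \in \CCal_j$ satisfies
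\begin{align*}
\abs{h(\vec{x})} > \left(1 - (2\epsilon)^j\right) \delta.
\end{align*}
Since $h(\vec{0}) = 0$, we have $j \geq 1$. By minimality of $j$,
\begin{align*}
\abs{h(\pi_{j-1}(\vec{x}))} \leq \left(1 - (2\epsilon)^{j-1}\right) \delta.
\end{align*}
Subtracting gives $\abs{h(\vec{x}) - h(\pi_{j-1}(\vec{x}))} > 2^{j-1} \lambda \, \epsilon^{j-1}$. This implies \eqref{eq:witness}, because $2^{j-1} \geq j$ and $\epsilon^{j-1} \geq \norm{\vec{x} - \pi_{j-1}(\vec{x})}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
Put $q := \epsilon^{-s} \ee^{-m\psi(\lambda)}$. We may assume that $q \leq 1/3$, as \eqref{eq:tail} is trivial otherwise. For fixed $j$ and $\vec{x}$, Assumption~\ref{as:concentration} and the inequality $\psi(j\lambda) \geq j\psi(\lambda)$ show that \eqref{eq:witness} has probability at most $2\ee^{-jm\psi(\lambda)}$. By Lemma~\ref{lemma:witness} and the union bound,
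\begin{align*}
\Prob\{\delta_p > \delta\}
\leq \sum_{j \geq 1} \epsilon^{-js} \cdot 2\ee^{-jm\psi(\lambda)}
= \frac{2q}{1 - q} \leq 3q,
\end{align*}
which is \eqref{eq:tail}.

For the second assertion, take $\epsilon = \epsilon_{\SCal}^2 < 1/4$. Then $\delta/2 < \lambda < 1$, so $\psi(\lambda) \geq \min(c_1, c_2) \, \delta^2/4$. Condition \eqref{eq:cond_m} now gives
\begin{align*}
m\psi(\lambda) \geq 2s \log(1/\epsilon_{\SCal}) + \log(6/\xi),
\end{align*}
that is, $q \leq \xi/6$. Hence $\Prob\{\delta_p > \delta\} \leq 3q < \xi$.
\end{IEEEproof}

\end{document}
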